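# The exact lifespan of small solutions to critical weakly coupled damped wave and heat systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the system $Lu=|v|^p$, $Lv=|u|^q$ with data of size $\varepsilon$, where $L$ is the damped wave or heat operator, on the whole critical curve and in every dimension. For $p<q$, the sign of the initial mass of $v$ decides the outcome. Positive mass gives $\log T_\varepsilon\sim C\varepsilon^{-(pq-1)}$ with an explicit $C$, zero mass gives a longer explicit lifespan, and negative mass gives global existence. The first statement disproves the lifespan law of Chen and Dao. We also find the exponent and the constant for cyclic systems with any number of components. For the single equation with the Fujita exponent, we determine $T_\varepsilon$ itself up to a bounded factor.

## 1. Introduction

Let $L=\tau\partial_t^2+\partial_t-\Delta$ on $\mathbb R^n$, with $\tau=1$ (damped wave) or $\tau=0$ (heat). For $k\ge1$ and $p_j>1$, consider
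$$
Lu_j=|u_{j+1}|^{p_j},\qquad u_j(0)=\varepsilon f_j,\quad \tau\partial_tu_j(0)=\varepsilon g_j,\qquad j\in\mathbb Z/k\mathbb Z. \tag{1.1}
$$
The data are real Schwartz functions of arbitrary sign, with $g_j=0$ if $\tau=0$. Their masses are $m_j=\int(f_j+g_j)\,dx$. We write $w_j$ for the solution of $Lw_j=0$ with data $(f_j,g_j)$. The heat kernel is $G_t=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and $G=G_1$.

The main example is
$$
Lu=|v|^p,\qquad Lv=|u|^q,\qquad 1<p\le q,\qquad \frac{q+1}{pq-1}=\frac n2. \tag{1.2}
$$

Let $T_\varepsilon$ be the lifespan of the unique mild solution constructed in Section 3. Let $T_\varepsilon^w\ge T_\varepsilon$ be the supremum of the times to which it can be continued as a weak solution. **All our theorems hold for both $T_\varepsilon$ and $T_\varepsilon^w$.**

### 1.1. Previous results

*One equation.* For $p=1+2/n$ and positive mass, $\log T_\varepsilon\asymp\varepsilon^{-2/n}$. This is due to Lee and Ni [13] for nonnegative solutions of the heat equation. For damped waves see Li–Zhou [14], Ikeda–Ogawa [10] and Lai–Zhou [12]. For the heat equation with zero mass, Torebek [22] recently proved $\log T_\varepsilon\asymp\varepsilon^{-p(p-1)}$. These results leave a constant factor in $\log T_\varepsilon$ undetermined.

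*Systems.* The critical curve was found by Escobedo and Herrero [5] for heat systems, and in [19, 20, 17] for damped wave systems. Subcritical lifespans were studied in [17, 7]. For (1.2) with $\tau=1$ and $p<q$, Chen and Dao [3] stated that
$$
\log T_\varepsilon\asymp\varepsilon^{-(pq-1-2/n)} \tag{1.3}
$$
when both masses are positive. Their upper bound assumes $q\le n/(n-2)$ if $n\ge3$. Their lower bound assumes $n\le2$ and $p\ge2$, which forces $n=1$ when $p<q$. They conjectured (1.3) in all dimensions and expected the same law for the heat system. It is still quoted as sharp, for example in [21].

The exponent $pq-1$ has appeared in upper bounds in two other settings. Theorem 1.3 of Fujishima and Ishige's first paper in [6] implies $\log T_\varepsilon\le C\varepsilon^{-(pq-1)}$ for nonnegative solutions of the heat system with $v(0)\not\equiv0$. Their second paper gives sufficient conditions for solvability with singular nonnegative data. For damped waves outside a ball, Dao and Ikeda [4] give $\log T_\varepsilon\le C\varepsilon^{-(p_1\cdots p_k-1)}$, without a lower bound.

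### 1.2. Results

**Theorem 1.** Consider (1.2) with $p<q$, any $n\ge1$ and $\tau\in\{0,1\}$. Put
$$
\Phi=\int_0^1G_{1-t}*(G_t)^p\,dt,\qquad \Gamma=(pq-1)\int_{\mathbb R^n}\Phi^q\,dx\in(0,\infty).
$$

**(a)** If $m_v>0$, then, whatever the data of $u$,
$$
\lim_{\varepsilon\to0}\varepsilon^{pq-1}\log T_\varepsilon=\frac1{\Gamma\,m_v^{\,pq-1}}.
$$

**(b)** Suppose $m_v=0$ and the data are not all zero. If $w_u\not\equiv0$, put $Q=q$ and $z=w_u$. Otherwise put $Q=pq$, and let $Lz=|w_v|^p$ with zero data. Then $\mu=\int_0^\infty\!\int|z|^q\,dx\,dt\in(0,\infty)$ and
$$
\lim_{\varepsilon\to0}\varepsilon^{Q(pq-1)}\log T_\varepsilon=\frac1{\Gamma\mu^{pq-1}}.
$$

**(c)** If $m_v<0$, then $T_\varepsilon=\infty$ for small $\varepsilon$, whatever the data of $u$.

Part (a) shows that **(1.3) is false at every point of the critical curve with $p\ne q$**. The proof of the upper bound in [3] (Section 3.2 of the arXiv version) uses the inequality $Y_q(R)\le\frac{\log2}{4}y_q(R)$. This bounds an integral over all scales below $R$ by an integral over one shell. It is derived by treating the shell cutoff $\eta^*$ as monotone, which it is not.

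For the general system, define $\alpha_j$ by $p_j\alpha_{j+1}-\alpha_j=1$. Throughout we assume the critical condition $\max_j\alpha_j=n/2$. We also assume
$$
p_j\le1+\frac{4n}{n^2-3n-2}\qquad\text{if }\tau=1\text{ and }n\ge4. \tag{H}
$$
Condition (H) allows every $p_j\le\frac{n+2}{n-2}$. It is automatic for $k\le2$, because in (1.2) we have $\frac n2<\frac{q+1}{q-1}$, that is, $q(n-2)<n+2$.

Put
$$
\nu_j=\frac n2-\alpha_j\ge0,\qquad I=\{i:\nu_i=0\},\qquad \iota_j=\mathbf 1_I(j),\qquad P=p_1\cdots p_k .
$$
Define a second set of exponents by
$$
p_j\beta_{j+1}-\beta_j=\iota_j,\qquad \beta_*=\max_{i\in I}\beta_i .
$$
Explicitly, $(P-1)\beta_j=\sum_{l=0}^{k-1}p_j\cdots p_{j+l-1}\,\iota_{j+l}>0$.

Define positive profiles by $\Phi_i=G$ for $i\in I$ and, going backwards from each index in $I$,
$$
\Phi_j=\int_0^1t^{-\alpha_j-1}\,G_{1-t}*\big[\Phi_{j+1}(\cdot/\sqrt t)^{p_j}\big]\,dt\qquad(j\notin I). \tag{1.4}
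$$
For $i\in I$, let $i^+\in\{i+1,\dots,i+k\}$ be the next index in $I$. Put $P_i=p_i\cdots p_{i^+-1}$ and $c_i=\int\Phi_{i+1}^{p_i}$. The *mass system* is the ODE
$$
A_i'(\sigma)=c_i|A_{i^+}(\sigma)|^{P_i},\qquad i\in I. \tag{1.5}
$$

**Theorem 2.** **(a)** Let $\sigma_*\in(0,\infty]$ be the lifespan of (1.5) with $A_i(0)=m_i$ if $\beta_i=\beta_*$, and $A_i(0)=0$ otherwise. Then
$$
\lim_{\varepsilon\to0}\varepsilon^{1/\beta_*}\log T_\varepsilon=\sigma_* .
$$
If some $A_i(0)>0$, then $\sigma_*<\infty$.

In (b) and (c), suppose that $I$ has one element, say $I=\{k\}$, and put $\Gamma=(P-1)c_k$.

**(b)** Suppose $m_k=0$, and let $d\in\{1,\dots,k\}$ be the least index with $w_d\not\equiv0$. Put $z_d=w_d$, and let $Lz_j=|z_{j+1}|^{p_j}$ with zero data for $1\le j<d$. Put $Q=p_kp_1\cdots p_{d-1}$ and $\mu=\int_0^\infty\!\int|z_1|^{p_k}$. Then $0<\mu<\infty$ and
$$
\varepsilon^{Q(P-1)}\log T_\varepsilon\to\Gamma^{-1}\mu^{1-P}.
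$$

**(c)** If $m_k<0$ and $\varepsilon$ is small, then $T_\varepsilon=\infty$. As $t\to\infty$, the function $t^{\alpha_j}(\Gamma\log t)^{\beta_j}u_j(t,\sqrt t\,\cdot)$ converges in $L^1$ to $-G$ if $j=k$, and to $\Phi_j$ otherwise.

Theorem 1 is the case $k=2$, $I=\{2\}$. The exponent $1/\beta_*$ equals $P-1$ exactly when $I$ has one element, and is smaller otherwise.

At the corner $p=q=1+2/n$ of (1.2), the mass system conserves $|A_1|^pA_1-|A_2|^pA_2$. Writing $h_0=|m_u|^pm_u-|m_v|^pm_v$, we get
$$
\varepsilon^{2/n}\log T_\varepsilon\to4\pi p^{n/2}\int_{m_u}^\infty\big||x|^px-h_0\big|^{-p/(p+1)}dx .
$$
This limit is finite unless $m_u=m_v\le0$. We do not classify the degenerate cases in which $|I|\ge2$ and $\sigma_*=\infty$.

**Theorem 3.** Let $Lu=|u|^{1+2/n}$, with $n\ge1$, $\tau\in\{0,1\}$ and mass $m>0$. There is $C>0$ such that, for small $\varepsilon$,
$$
C^{-1}\le\frac{T_\varepsilon}{\varepsilon^{\gamma_n}\exp\big(K_n(\varepsilon m)^{-2/n}\big)}\le C,
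$$
where
$$
K_n=2\pi n\Big(1+\frac2n\Big)^{n/2},\qquad \gamma_n=\Big(1+\frac2n\Big)\int_0^{4/(n+2)^2}\frac{(1-x)^{-n/2}-1}{x}\,dx .
$$

For example, $Lu=u^2$ in the plane has $T_\varepsilon\asymp\varepsilon^{2\log(4/3)}e^{8\pi/(\varepsilon m)}$.

### 1.3. What is new, and the method

To our knowledge, the following are new:

- the correct order of $\log T_\varepsilon$ for the damped wave system with $p\neq q$, in any dimension;
- the three-way classification in Theorem 1;
- the exponent $1/\beta_*$ for general cyclic systems;
- the existence and values of the limits, and Theorem 3, even for the heat equation.

We reduce (1.1) to (1.5) in self-similar variables. A blow-up criterion for weak solutions then shows that the PDE cannot outlive the ODE. No comparison principle is used.

Several tools come from earlier work. Scaling variables and mass equations are standard in the study of global asymptotics [2, 8, 9]. In particular, Theorem 2(c) for $k=1$ corresponds to the known logarithmic decay under critical absorption [2, 9]. The splitting of the damped wave kernel into heat and wave parts goes back to [16, 15]. Section 4 combines shell test functions, as in [11], with slicing, as in [1].

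Constants may depend on $n$, the exponents and the data, but never on $\varepsilon$.

## 2. Linear and nonlinear estimates

Set
$$
(a,b)=\begin{cases}(n+1,\ n+1)&\text{if }\tau=0\text{ or }n=1,\\[2pt] \big(\frac{2(n+1)}{n+3},\ \frac{2(n+1)}{n-1}\big)&\text{otherwise,}\end{cases}
\qquad\theta=\frac n2\Big(\frac1a-\frac1b\Big)<1 .
$$
Define $r_j\in(0,\infty]$ by $(p_j-1)/r_j=1/a-1/b$, and fix $N>\max\{n+1,\max_jn/r_j\}$. For $l=0,1$, let $X^l$ and $Y^l$ be the spaces with norms
$$
\|U\|_{X^l}=\sum_{|\gamma|\le l}\|\langle y\rangle^N\partial^\gamma U\|_{L^b},\qquad
\|F\|_{Y^l}=\sum_{|\gamma|\le l}\|\langle y\rangle^N\partial^\gamma F\|_{L^a}.
$$
We abbreviate $\|\cdot\|=\|\cdot\|_{X^1}$. By Hölder's inequality, both $X^0$ and $Y^0$ embed in $L^1(\langle y\rangle dy)$.

**Lemma 1.** For $p=p_j$,
$$
\||U|^p\|_{Y^1}\le C\|U\|^p,\qquad \||U|^p-|V|^p\|_{Y^0}\le C(\|U\|+\|V\|)^{p-1}\|U-V\|_{X^0}.
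$$

*Proof.* By the chain rule and Hölder's inequality, it suffices to show $X^1\subset L^{r_j}$. If $r_j<b$, this follows from Hölder's inequality and $N>n/r_j$.

If $r_j\ge b$, use Sobolev's embedding. When $\tau=0$ or $n\le3$, we have $b>n$, so there is no condition. Otherwise the condition is $1/r_j\ge1/b-1/n$, which is (H). ∎

Let $D_t$ be the fundamental solution of $L$. If $\tau=0$, then $D_t=G_t$. If $\tau=1$, then $D_t$ is supported in $|x|\le t$ and
$$
\widehat D_t(\xi)=e^{-t/2}\frac{\sin t\omega}{\omega},\qquad\omega=\sqrt{|\xi|^2-1/4}.
$$

**Lemma 2.** For $t>0$ we can write $D_t=G_t+H_t+E_t$, where $E_t$ is supported in $|x|\le3t$ and, for $|\gamma|\le1$ and all $N'$,
$$
|\partial^\gamma H_t(x)|\le C_{N'}(1+t)^{-1}t^{-\frac{n+|\gamma|}2}\langle x/\sqrt t\rangle^{-N'},\qquad
\|E_t*F\|_{L^b}\le Ct^{-\theta}e^{-ct}\|F\|_{L^a}.
$$

*Proof.* We may assume $\tau=1$. Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|\xi|\le1/8$ and supported in $|\xi|\le1/4$. Put
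$$
\varphi(\xi)=\tfrac12\big(1-\sqrt{1-4|\xi|^2}\big)=|\xi|^2+|\xi|^4\varphi_1(\xi).
$$
Here $\varphi_1$ is smooth and positive for $|\xi|<1/2$. Define $J_t=0$ for $t<1$, and $\widehat J_t=\chi(1-4|\xi|^2)^{-1/2}e^{-t\varphi}$ for $t\ge1$. Then
$$
\Big|\widehat D_t-\widehat J_t-e^{-t/2}\frac{\sin t|\xi|}{|\xi|}\Big|\le Ce^{-ct}\langle\xi\rangle^{-2}. \tag{2.1}
$$
Indeed, for $|\xi|\le1/8$ and $t\ge1$, $\widehat J_t$ cancels the only slowly decaying term of $\widehat D_t$. For $1/8\le|\xi|\le1$, each term decays exponentially. For $|\xi|\ge1$, use $|\omega-|\xi||\le C/|\xi|$ and the mean value theorem.

A multiplier bounded by $\langle\xi\rangle^{-2}$ maps $L^a\subset H^{-1}$ into $H^1\subset L^b$. For $n\ge2$, Strichartz's fixed-time estimate [18] states that
$$
\Big\|\frac{\sin t|\nabla|}{|\nabla|}F\Big\|_{L^b}\le Ct^{-\frac{n-1}{n+1}}\|F\|_{L^a}.
$$
For $n=1$ we have $a=b=2$, and the same operator has norm at most $t$. By (2.1), convolution with $D_t-J_t$ therefore has $L^a\to L^b$ norm at most $Ct^{-\theta}e^{-ct}$. For $t<1$, take $E_t=D_t$ and $H_t=-G_t$.

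For $t\ge1$, write $\widehat J_t(\eta/\sqrt t)=e^{-|\eta|^2}\Xi(t^{-1/2},\eta)$, where
$$
\Xi(z,\eta)=\chi(z\eta)(1-4z^2|\eta|^2)^{-1/2}e^{-z^2|\eta|^4\varphi_1(z\eta)}.
$$
This function is even in $z$ and equals $1$ at $z=0$. Its derivatives are polynomially bounded in $\eta$, uniformly for $|z|\le1$. By Taylor's formula, $t\big(\widehat J_t(\eta/\sqrt t)-e^{-|\eta|^2}\big)$ is bounded in the Schwartz space. Hence $J_t-G_t$ satisfies the bound claimed for $H_t$.

Let $\zeta_t=\zeta(\cdot/t)$, where $\zeta$ is smooth, equal to $1$ for $|x|\le2$, and supported in $|x|\le3$. Since $\zeta_tD_t=D_t$, we may take
$$
E_t=\zeta_t(D_t-J_t),\qquad H_t=\zeta_t(J_t-G_t)-(1-\zeta_t)G_t .
$$
The last term satisfies the required bound because $|x|/\sqrt t\ge2\sqrt t$ on its support. Finally, $\zeta_t$ is a superposition of modulations. Multiplying a convolution kernel by it therefore increases the $L^a\to L^b$ norm by at most a factor $C\|\widehat\zeta\|_{L^1}$. ∎

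Let $\Lambda_sF(y)=e^{ns/2}F(e^{s/2}y)$ and $\Pi F=(\int F)\,G$. For $0\le r<s$, write
$$
h=s-r,\qquad t=e^s-e^r,\qquad\rho=te^{-s}=1-e^{-h},
$$
and define
$$
S(s,r)F=\Lambda_s(D_t*\Lambda_{-r}F)=\Lambda_sD_t*\Lambda_hF,\qquad S_0(h)F=G_\rho*\Lambda_hF .
$$
Fix $\delta>0$ with $2\delta\le(1-\theta)/2$ and $2\delta\le\nu_j$ for all $j\notin I$.

**Lemma 3.** In the operator norm $Y^l\to X^l$, for $l=0,1$,
$$
\|S(s,r)-\Pi\|+\|S_0(h)-\Pi\|\le C(1+h^{-\theta})e^{-h/2}, \tag{2.2}
$$
$$
\int_0^s\|S(s,r)-S_0(s-r)\|\,dr\le Ce^{-\delta s}. \tag{2.3}
$$

*Proof.* Let $\mathcal K$ be either $G_\rho$ or $(1+t)\Lambda_sH_t$. Then $|\partial^\gamma\mathcal K|\le C\rho^{-(n+|\gamma|)/2}\langle y/\sqrt\rho\rangle^{-N'}$ for $|\gamma|\le1$. We claim that
$$
\|\mathcal K*\Lambda_hF\|_{X^l}\le C\rho^{-\theta}\|F\|_{Y^l}. \tag{2.4}
$$
For $h\le1$, put the derivative on $F$, and use $\langle y\rangle\le2\langle y-z\rangle\langle z\rangle$ and Young's inequality.

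For $h\ge1$, split $\Lambda_hF=F_1+F_2$ with $F_1=\mathbf 1_{|y|\le1}\Lambda_hF$. Scaling and $N>n+1$ give
$$
\|F_1\|_{L^1}\le C\|F\|_{Y^0},\qquad\||y|F_1\|_{L^1}+\|F_2\|_{Y^0}\le Ce^{-h/2}\|F\|_{Y^0}.
$$
Putting the derivative on $\mathcal K$ now gives (2.4).

For $h\ge1$ and $|z|\le1$, we also have $\|G_\rho(\cdot-z)-G\|\le C(|z|+e^{-h})$. So the same splitting proves (2.2) for $S_0$ when $h\geq1$. For $h\le1$ it follows from (2.4).

Convolution with $\Lambda_sE_t$ has $L^a\to L^b$ norm at most $Ce^{s\theta}t^{-\theta}e^{-ct}=C\rho^{-\theta}e^{-ct}$. Its kernel is supported in $|y|\le3t$. Decompose space into cubes of side $1+3t$. The weight varies by at most a factor $C(1+t)^N$ over adjacent cubes, and $\ell^a\subset\ell^b$. Hence the $Y^l\to X^l$ norm is at most $C(1+t)^N\rho^{-\theta}e^{-ct}$.

Moreover, $\|\Lambda_h\|_{Y^l\to Y^l}\le e^{(n+1)h/2}$ and $e^h\le1+t$. Together with (2.4), this gives
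$$
\|S(s,r)-S_0(h)\|\le C\rho^{-\theta}(1+t)^{-1}.
$$
The bound $(1+t)^{-1}\le e^{-h}$ completes the proof of (2.2). The bound $(1+t)^{-1}\le(\rho e^s)^{-2\delta}$ gives (2.3), since $\theta+2\delta<1$. ∎

## 3. The solution in self-similar variables

Put
$$
U_j(s)=e^{-\nu_js}\Lambda_su_j(e^s-1),\qquad Z_j(s)=e^{-\nu_js}\Lambda_sw_j(e^s-1),\qquad F_j=|U_{j+1}|^{p_j}.
$$
Since $p_j\alpha_{j+1}=\alpha_j+1$, Duhamel's formula becomes
$$
U_j(s)=\varepsilon Z_j(s)+\int_0^se^{-\nu_j(s-r)}S(s,r)F_j(r)\,dr. \tag{3.1}
$$
The substitution $t=e^{-h}$ turns (1.4) into
$$
\Phi_j=\int_0^\infty e^{-\nu_jh}S_0(h)\Phi_{j+1}^{p_j}\,dh .
$$
By Lemmas 1 and 3, $\Phi_j\in X^1$ and $0<c_i<\infty$.

The free term satisfies
$$
\|e^{\nu_js}Z_j(s)-m_jG\|\le Ce^{-s/2}. \tag{3.2}
$$
To see this, let $\zeta(t)$ be smooth, zero near $t=0$, and equal to $1$ for $t\ge1$. Then $L(\zeta w_j)$ is Schwartz in $x$ and supported in $0\le t\le1$. Its space-time integral is $m_j$, because $\int(w_j+\tau\partial_tw_j)\,dx$ is conserved. Now apply Duhamel's formula and (2.2).

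**Local theory.** Consider a ball of $L^\infty([0,s'];X^1)^k$, with the metric of $L^\infty([0,s'];X^0)^k$. It is complete because $X^1$ is separable and reflexive. For a suitable radius and small $s'$, Lemmas 1 and 3 show that the right side of (3.1) is a contraction on this ball. The same estimates give uniqueness.

By density of Schwartz functions, $S(s,r)$ is strongly continuous for $s>r$. Its singularity at $s=r$ is integrable, so the solution is continuous in $X^1$. A solution that is bounded on a finite interval can be continued, by including the integral over that interval in the free term.

We obtain a unique maximal solution $U\in C([0,s_\varepsilon);X^1)^k$, which is unbounded if $s_\varepsilon<\infty$. Set $T_\varepsilon=e^{s_\varepsilon}-1$.

For $\tau=1$ we have $Y^1\subset L^2$. Thus $u_j\in C([0,T_\varepsilon);H^1)\cap C^1([0,T_\varepsilon);L^2)$, and $u$ is a mild solution in the sense of [3].

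For either $\tau$, it is also a *weak solution*. On $[0,T)$ this means that $u_{j+1}\in L^{p_j}_{\rm loc}$ and, for all $\psi\in C_c^\infty([0,T)\times\mathbb R^n)$,
$$
\iint u_jL^*\psi=\iint|u_{j+1}|^{p_j}\psi+\varepsilon\int\big((f_j+g_j)\psi(0)-\tau f_j\partial_t\psi(0)\big),
$$
where $L^*=\tau\partial_t^2-\partial_t-\Delta$.

**Masses.** For $i\in I$, define the nondecreasing $C^1$ function
$$
M_i(s)=\varepsilon m_i+\int_0^s\!\!\int F_i\,dy\,dr=\varepsilon m_i+\int_0^{e^s-1}\!\!\int|u_{i+1}|^{p_i}\,dx\,dt .
$$
For $j\notin I$, define recursively $M_j=|M_{j+1}|^{p_j}$. For $i\in I$, (3.1) reads
$$
U_i-M_iG=\varepsilon(Z_i-m_iG)+\int_0^s\big(S(s,r)-\Pi\big)F_i(r)\,dr. \tag{3.3}
$$
Put $\kappa(h)=(1+h^{-\theta})e^{-2\delta h}$. From (3.1)–(3.3) and Lemmas 1 and 3, for every $j$,
$$
\|U_j(s)-\iota_jM_j(s)G\|\le C_0\varepsilon e^{-\delta s}+C_0\int_0^s\kappa(s-r)\|U_{j+1}(r)\|^{p_j}dr. \tag{3.4}
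$$

From now on, $s_0=(\log\varepsilon)^2$.

**Lemma 4.** For small $\varepsilon$ we have $s_\varepsilon>s_0$. Uniformly on $[0,s_0]$, $\|U_j\|\le C\varepsilon$ for all $j$, and $M_i=\varepsilon m_i+o(\varepsilon)$ for $i\in I$.

*Proof.* For $s\le s_0$, (3.1) gives
$$
\|U_j(s)\|\le C\varepsilon+Cs_0\sup_{r\le s}\|U_{j+1}(r)\|^{p_j}.
$$
Since $s_0\varepsilon^{p_j-1}\to0$, a continuity argument gives existence and the bound on $U_j$. Then $|M_i-\varepsilon m_i|\le Cs_0\varepsilon^{p_i}$. ∎

## 4. A blow-up criterion for weak solutions

For a weak solution on $[0,T)$ and $e^s<T$, put
$$
\Omega_s=\{(t,x):t\ge0,\ t+|x|^2\le e^s\},\qquad\mathcal M_j(s)=\varepsilon m_j+\iint_{\Omega_s}|u_{j+1}|^{p_j}.
$$

**Lemma 5.** For every $K\ge1$ there is $K'$, independent of $\varepsilon$ and of the solution, with the following property. Suppose $\bar s\ge0$, $\ell\ge1$, $e^{\bar s+\ell}<T$, and
$$
\ell^{\beta_j}e^{-\nu_j\bar s}\,\varepsilon\,(|m_j|+e^{-\bar s})\le K\qquad\text{for all }j. \tag{4.1}
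$$
Then $\ell^{\beta_i}\mathcal M_i(\bar s)\le K'$ for all $i\in I$.

*Proof.* **Step 1: a difference inequality.** Let $\phi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $0<h\le1$ and $\bar s\le s\le\bar s+\ell-h$, take
$$
\psi=\phi\Big(\frac{e^{-s}(t+|x|^2)-1}{h}\Big).
$$
Then $\psi=1$ on $\Omega_s$, $\psi=0$ outside $\Omega_{s+h}$, and $|L^*\psi|\le Ch^{-2}e^{-s}\mathbf 1_{\Omega_{s+h}\setminus\Omega_s}$.

The data term in the weak formulation is $\varepsilon m_j+O(\varepsilon e^{-s})$, uniformly in $h$. Indeed, the data decay rapidly, and $\partial_t\psi(0)=O(h^{-1})$ is supported in a shell $|x|^2\asymp e^s$ of volume $O(he^{ns/2})$.

The equation for $u_{j+1}$ and Hölder's inequality give
$$
\mathcal M_{j+1}(s)-C\varepsilon e^{-s}\le Ch^{-2}e^{-s}e^{s(1+\frac n2)(1-\frac1{p_j})}\big(\mathcal M_j(s+h)-\mathcal M_j(s)\big)^{1/p_j}.
$$
Put $B_j(s)=\ell^{\beta_j}e^{-\nu_js}\mathcal M_j(s)$. By (4.1), $B_j\ge-K$ on $[\bar s,\bar s+\ell]$. Using
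$$
\tfrac n2(p_j-1)-1=p_j\nu_{j+1}-\nu_j,\qquad p_j\beta_{j+1}=\beta_j+\iota_j,
$$
we obtain
$$
e^{\nu_jh}B_j(s+h)-B_j(s)\ge c\,\ell^{-\iota_j}h^{2p_j}\big(B_{j+1}(s)-CK\big)_+^{p_j}. \tag{4.2}
$$

**Step 2: passing from $j+1$ to $j$.** Let $p_-=\min p_j$ and $p_+=\max p_j$. Suppose that $B_{j+1}\ge z\ge2CK+1$ on $[s',\bar s+\ell]$, where $s'\ge\bar s$. Then
$$
B_j\ge c\,h^{2p_+}z^{p_-}-K\quad\text{on }[s'+h\ell,\ \bar s+\ell]. \tag{4.3}
$$
For $j\notin I$, this follows from one application of (4.2). For $j\in I$, we have $\nu_j=0$, and we sum (4.2) over $\lfloor\ell\rfloor\ge\ell/2$ consecutive steps of length $h$.

**Step 3: iteration.** Suppose $B_i(\bar s)>K'$ for some $i\in I$. Put $R=2^{2p_+/(p_--1)}$. We claim that for every $l\ge0$,
$$
B_{i-l}\ge K'R^l\quad\text{on }[\bar s+(1-2^{-l})\ell,\ \bar s+\ell].
$$
The case $l=0$ holds because $B_i$ is nondecreasing. Given the claim for $l$, (4.3) with $h=2^{-l-1}$ bounds $B_{i-l-1}$ from below by $(c4^{-p_+}K'^{\,p_-}-K)R^l$ on the next interval. This is at least $K'R^{l+1}$ if $K'$ is large in terms of $K$.

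The claim forces $\max_jB_j(\bar s+\ell)=\infty$, contradicting local integrability. ∎

To apply the lemma we compare $\mathcal M_i$ with $M_i$. Let $i\in I$ and $s<s_\varepsilon$, and consider any weak continuation of $u$ beyond time $e^{s+1}$. Then
$$
\mathcal M_i(s+1)\ge M_i(s)-C\int_0^se^{-(s-r)/2}\|U_{i+1}(r)\|^{p_i}dr. \tag{4.4}
$$
Indeed, $\Omega_{s+1}$ contains $\{0\le t\le e^s-1,\ |x|^2\le e^s\}$. The rest of the slab corresponds to $|y|>e^{(s-r)/2}$, and $\int|y|F_i\,dy\le C\|U_{i+1}\|^{p_i}$.

## 5. Reduction to the mass system

Fix $\vartheta>0$. Let $\lambda(s)$ be either the constant $\varepsilon^\vartheta$ or the function $(\varepsilon^{-\vartheta}+s)^{-1}$. In both cases,
$$
\lambda(s)\le\lambda(r)\le(1+s-r)\lambda(s)\qquad(0\le r\le s). \tag{5.1}
$$

**Proposition 6.** Fix $K\ge1$, and let $\varepsilon$ be small in terms of $K$ and $\vartheta$. Suppose $s^*\le s_\varepsilon$ and $|M_i|\le K\lambda^{\beta_i}$ on $[0,s^*)$ for all $i\in I$. Then
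$$
\|U_j\|\le C(\lambda^{\beta_j}+\varepsilon e^{-\delta s})\quad\text{on }[0,s^*), \tag{5.2}
$$
and on $[s_0,s^*)$, for all $j$ and all $i\in I$,
$$
\|U_j-M_j\Phi_j\|_{X^0}\le C\lambda^{\beta_j+1},\qquad\big|M_i'-c_i|M_{i^+}|^{P_i}\big|\le C\lambda^{\beta_i+2}. \tag{5.3}
$$
The constants may depend on $K$, but not on $s^*$.

*Proof.* **Step 1: the bound (5.2).** Suppose that up to some time
$$
\|U_j\|\le R_j\lambda^{\beta_j}+2C_0\varepsilon e^{-\delta s}\quad\text{for all }j.
$$
By (5.1), the integral term in (3.4) is at most
$$
C_1\big(R_{j+1}^{p_j}\lambda^{\beta_j+\iota_j}+\varepsilon^{p_j}e^{-\delta s}\big),
$$
with $C_1$ independent of the $R_j$. Choose $R_i=K\|G\|+1$ for $i\in I$. Going backwards from these indices, choose $R_j=C_1R_{j+1}^{p_j}$ for $j\notin I$. For small $\varepsilon$, (3.4) then gives the assumed bounds with strict inequality. They hold strictly at $s=0$, so (5.2) follows by continuity.

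**Step 2: slow variation.** Write $O^*(\lambda^\gamma)$ for a quantity bounded by $C(\lambda(s)^\gamma+e^{-\delta's})$, with some $\delta'>0$ independent of $\varepsilon$. Such bounds behave in the usual way under products and positive powers. By (5.1), they are preserved under convolution with integrable, exponentially decaying kernels.

For $i\in I$, (5.2) gives $M_i'=\int F_i=O^*(\lambda^{\beta_i+1})$. For $j\notin I$, differentiate $M_j=|M_{j+1}|^{p_j}$. Backward induction gives, for every $j$,
$$
|M_j|\le C\lambda^{\beta_j},\qquad M_j'=O^*(\lambda^{\beta_j+1}). \tag{5.4}
$$

**Step 3: the profiles.** We claim that
$$
\|U_j-M_j\Phi_j\|_{X^0}=O^*(\lambda^{\beta_j+1}). \tag{5.5}
$$
For $j\in I$, this follows from (3.4) and (5.2). Whenever (5.5) holds for $j+1$, Lemma 1 gives
$$
\big\|F_j-|M_{j+1}|^{p_j}\Phi_{j+1}^{p_j}\big\|_{Y^0}=O^*(\lambda^{\beta_j+\iota_j+1}). \tag{5.6}
$$
Now let $j\notin I$, and assume (5.5) for $j+1$. Make the following changes in (3.1).

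1. Drop $\varepsilon Z_j$, using (3.2).
2. Replace $F_j(r)$ by $M_j(r)\Phi_{j+1}^{p_j}$, using (5.6).
3. Replace $M_j(r)$ by $M_j(s)$. By (5.4), the difference is at most $C(s-r)(\lambda(r)^{\beta_j+1}+e^{-\delta'r})$.
4. Replace $S$ by $S_0$, using (2.3), and extend the integral to $r\in(-\infty,s)$.

Since $\nu_j>0$, each change costs $O^*(\lambda^{\beta_j+1})$ in $X^0$. The resulting expression is $M_j(s)\Phi_j$. This proves (5.5), and hence (5.6), for all $j$.

For $i\in I$, integrate (5.6) in $y$ and use $|M_{i+1}|^{p_i}=|M_{i^+}|^{P_i}$. This gives $M_i'=c_i|M_{i^+}|^{P_i}+O^*(\lambda^{\beta_i+2})$.

Finally, for $s\ge s_0$ we have $\lambda(s)\ge e^{-\vartheta\sqrt s}/(1+s)$. So for small $\varepsilon$, the terms $e^{-\delta's}$ are smaller than any fixed power of $\lambda(s)$. This proves (5.3). ∎

## 6. Proof of Theorems 1 and 2

**Proposition 7.** Let $\lambda=\varepsilon^\vartheta$. Suppose that, for all $i\in I$,
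$$
\varepsilon|m_i|\le K_0\lambda^{\beta_i},\qquad\lambda^{-\beta_i}M_i(s_0)\to A_i^0\quad(\varepsilon\to0).
$$
Let $A$ solve (1.5) with data $A^0$, and let $\sigma_*$ be its lifespan. Then $\lambda\log T_\varepsilon$ and $\lambda\log T_\varepsilon^w$ both tend to $\sigma_*$.

*Proof.* **Lower bound.** Fix $0<\sigma_1<\sigma_*$, and put $s_1=s_0+\sigma_1/\lambda$. Take $K>1+K_0+\max_i\max_{[0,\sigma_1]}|A_i|$. Let $s^*\le\min(s_1,s_\varepsilon)$ be maximal such that $|M_i|\le K\lambda^{\beta_i}$ on $[0,s^*)$ for all $i\in I$. Lemma 4 and the monotonicity of $M_i$ give $s^*>s_0$.

Set $A_i^\varepsilon(\sigma)=\lambda^{-\beta_i}M_i(s_0+\sigma/\lambda)$. Since $P_i\beta_{i^+}=\beta_i+1$, (5.3) gives
$$
(A_i^\varepsilon)'=c_i|A_{i^+}^\varepsilon|^{P_i}+O(\lambda).
$$
The vector field is locally Lipschitz. By Gronwall's inequality, $A^\varepsilon-A=o(1)$ uniformly for $0\le\sigma<\lambda(s^*-s_0)$.

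So the bound defining $s^*$ is not attained, and $U$ stays bounded by (5.2). Therefore
$$
s^*=s_1<s_\varepsilon,\qquad\lambda^{-\beta_i}M_i(s_1)\to A_i(\sigma_1).
$$
Letting $\sigma_1\uparrow\sigma_*$ gives $\liminf\lambda\log T_\varepsilon\ge\sigma_*$.

**Upper bound.** Suppose $\sigma_*<\infty$. The $A_i$ are nondecreasing, so one of them tends to $+\infty$ at $\sigma_*$. Let $K'$ be the constant in Lemma 5 for $K=K_0+1$. Given $\eta\in(0,1)$, choose $i$ and $\sigma_1<\sigma_*$ with $\eta^{\beta_i}A_i(\sigma_1)>K'$.

Put $\bar s=s_1+1$ and $\ell=\eta/\lambda$. Condition (4.1) holds for small $\varepsilon$. Indeed, $\ell^{\beta_j}\varepsilon|m_j|\le K_0$ for $j\in I$, and all other terms tend to $0$ because $\bar s\ge(\log\varepsilon)^2$.

If $u$ had a weak continuation beyond $e^{\bar s+\ell}$, then (4.4) and (5.2) would give
$$
\ell^{\beta_i}\mathcal M_i(\bar s)\ge\eta^{\beta_i}A_i(\sigma_1)-o(1)>K'.
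$$
This contradicts Lemma 5. Hence $\limsup\lambda\log T^w_\varepsilon\le\sigma_*+\eta$, and $\eta$ is arbitrary. ∎

**Proof of Theorem 2(a).** Apply Proposition 7 with $\vartheta=1/\beta_*$. Its hypotheses, with the stated initial values, follow from Lemma 4.

Suppose some $A_i(0)>0$ and $\sigma_*=\infty$. The preceding component then grows at least linearly. Going around the cycle, all components tend to $+\infty$. Eventually $(\sum A_i)'\ge c(\sum A_i)^{p_-}$, which forces blow-up. Hence $\sigma_*<\infty$. ∎

If $I=\{k\}$, then $\beta_k=1/(P-1)$ and (1.5) is $A'=c_k|A|^P$. For $A(0)>0$, its lifespan is $\Gamma^{-1}A(0)^{1-P}$.

**Proof of Theorem 2(b).** Let $V_j$ be $z_j$ in self-similar variables:
$$
V_d=Z_d,\qquad V_j(s)=\int_0^se^{-\nu_j(s-r)}S(s,r)|V_{j+1}(r)|^{p_j}dr\quad(1\le j<d).
$$
Either $\nu_d>0$ or $m_d=0$, so (3.2) gives $\|V_d\|\le Ce^{-\delta s}$. Since $\nu_j>0$ for $j<d$, the same bound holds for every $V_j$. Thus
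$$
\mu=\int_0^\infty\!\!\int|V_1|^{p_k}\,dy\,ds<\infty .
$$
If $\mu=0$, then $z_1,\dots,z_d$ vanish successively, contrary to the choice of $d$. So $\mu>0$.

On $[0,s_0]$, Lemma 4 and (3.1) give $\|U_d-\varepsilon V_d\|\le Cs_0\varepsilon^{p_d}$. Put $Q_j=p_j\cdots p_{d-1}$, with $Q_d=1$. For $j<d$ we have $Z_j=0$. Backward induction with Lemmas 1 and 3 therefore gives, on $[0,s_0]$,
$$
\|\varepsilon^{-Q_j}U_j\|\le C,\qquad\|\varepsilon^{-Q_j}U_j-V_j\|_{X^0}\le Cs_0\varepsilon^{p_d-1}\qquad(1\le j\le d).
$$
Since $Q=p_kQ_1$ and $m_k=0$,
$$
\varepsilon^{-Q}M_k(s_0)=\int_0^{s_0}\!\!\int|V_1|^{p_k}+O(s_0^2\varepsilon^{p_d-1})\to\mu .
$$
Apply Proposition 7 with $\vartheta=Q(P-1)$. ∎

**Proof of Theorem 2(c).** Write $M=M_k$. Put $\lambda(s)=(\varepsilon^{1-P}+s)^{-1}$ and $z=|M|^{1-P}$. Choose $K_1$ so that $|m_k|^{1-P}$ and $\Gamma$ both lie in $[2/K_1,K_1/2]$.

Let $s^*\le s_\varepsilon$ be maximal such that $M<0$ and $K_1^{-1}\le\lambda z\le K_1$ on $[0,s^*)$. Lemma 4 gives $s^*>s_0$. By Proposition 6,
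$$
z'=(P-1)|M|^{-P}M'=\Gamma+O(\lambda)\qquad\text{on }[s_0,s^*).
$$
Hence $z(s)=(1+o(1))\big(|\varepsilon m_k|^{1-P}+\Gamma s\big)$ as $\varepsilon\to0$, uniformly on $[0,s^*)$. This strictly improves the assumed bounds, so $s^*=s_\varepsilon$. By (5.2), $s_\varepsilon=\infty$.

For fixed small $\varepsilon$, we have $z'\to\Gamma$ as $s\to\infty$. Thus $M_k\sim-(\Gamma s)^{-\beta_k}$, and $M_j\sim(\Gamma s)^{-\beta_j}$ for $j\ne k$. The profiles follow from (5.3) and $X^0\subset L^1$. ∎

This proves Theorem 2, and with it Theorem 1.

## 7. Proof of Theorem 3

Let $p=1+2/n$, drop the index, and write $c=\int G^p=(4\pi)^{-1}p^{-n/2}$. Let $\eta>0$ be small and independent of $\varepsilon$. Let $[0,s_1)$ be the maximal subinterval of $[0,s_\varepsilon)$ on which $M<\eta$. In Steps 1 and 2, constants are independent of $\eta$.

**Step 1: the second-order profile.** The function $M$ is nondecreasing and $M\ge\varepsilon m$. So (3.4) and a continuity argument give $\|U\|\le CM$ on $[0,s_1)$. Consequently,
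$$
0\le M'\le CM^p,\qquad\|U-MG\|\le C(Me^{-\delta s}+M^p).
$$
By Lemma 1, for $r\le s<s_1$,
$$
\|F(r)-M(s)^pG^p\|_{Y^0}\le CM(s)^pe^{-\delta r}+C(1+s-r)M(s)^{2p-1}.
$$
Insert this in (3.3) and apply Lemma 3. With
$$
\Psi=\int_0^\infty(S_0(h)-\Pi)G^p\,dh\in X^1,
$$
we obtain
$$
\|U/M-G-M^{p-1}\Psi\|_{X^0}\le C(e^{-\delta s}+M^{2p-2}).
$$
Put $\varrho=(p-1)\min(p,2)$, so that $p-1<\varrho\le2p-2$. Lemma 1 and Taylor's formula give
$$
\frac{M'}{M^p}=\int\Big|\frac UM\Big|^p=c+c'M^{p-1}+O(e^{-\delta s}+M^\varrho),\qquad c'=p\int G^{p-1}\Psi. \tag{7.1}
$$

**Step 2: the coefficients.** Since $G^p=cG_{1/p}$, we have $S_0(h)G^p=cG_{1-e^{-h}(p-1)/p}$. Also,
$$
\int G^{p-1}G_t=(4\pi)^{-1}\big(1+(p-1)t\big)^{-n/2}.
$$
Therefore
$$
c'=pc^2\int_0^\infty\Big[\Big(1-\frac{(p-1)^2}{p^2}e^{-h}\Big)^{-n/2}-1\Big]dh=c^2\gamma_n,\qquad\frac1{(p-1)c}=K_n .
$$

**Step 3: integration.** Let $\Theta(M)=-K_nM^{1-p}-\gamma_n\log M$. By (7.1),
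$$
\frac d{ds}\Theta(M)=\frac{M'}{cM^p}\big(1-c\gamma_nM^{p-1}\big)=1+O(e^{-\delta s}+M^\varrho). \tag{7.2}
$$
For small $\eta$, (7.1) gives $M'\ge cM^p/2$ for $s_2\le s<s_1$, with $s_2$ independent of $\varepsilon$. So $s_1<\infty$. Since $U$ is bounded on $[0,s_1)$, we have $s_1<s_\varepsilon$ and $M(s_1)=\eta$. Moreover,
$$
\int_0^{s_1}M^\varrho\,ds\le s_2+\frac2c\int_0^\eta x^{\varrho-p}\,dx\le C .
$$
Integrating (7.2) from $0$ to $s_1$, with $\eta$ fixed, gives
$$
s_1=K_n(\varepsilon m)^{-2/n}+\gamma_n\log\varepsilon+O(1). \tag{7.3}
$$

**Step 4: blow-up.** Take $\eta$ small enough that (4.4) gives $\mathcal M(s_1+1)\ge\eta-C\eta^p\ge\eta/2$ for any weak continuation beyond $e^{s_1+1}$. Here $\beta=n/2$. Let $K'$ be the constant in Lemma 5 for $K=1$, and fix $\ell\ge1$ with $\ell^{n/2}\eta/2>K'$.

For small $\varepsilon$, (4.1) holds with $\bar s=s_1+1$. Lemma 5 then gives
$$
e^{s_1}-1\le T_\varepsilon\le T^w_\varepsilon\le e^{s_1+1+\ell}.
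$$
Together with (7.3), this proves Theorem 3. ∎
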